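\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\gst}{g_{\mathrm{st}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Fractional Values of the Stable 4-Genus]{Khovanov-Rozansky Homology and Fractional Values of the Stable 4-Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

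\begin{abstract}
The stable 4-genus of a knot $K$ is the limit of $g_{4}(nK)/n$. Livingston showed that it need not be an integer, but no non-integer value appears to have been computed. For every $q \ge 2$ we construct a knot $K_{q}$ with $g_{4}(nK_{q}) = n(q+1)-\lfloor n/q \rfloor$ for all $n\ge 0$. It follows that every rational number is congruent modulo 1 to the stable 4-genus of a knot, and even of a topologically slice knot. This also answers a question of Feller, Lewark, and Lobb. The lower bound comes from a deformation of $sl_{3}$ homology, which we study through the action of singular tangles on modules over the dual numbers.
\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology and the Khovanov-Rozansky homologies \cite{KR} have different origins, but they are closely related. Following the predictions of Dunfield, Gukov, and Rasmussen \cite{DGR}, Dowlin showed that the knot Floer complex of a singular braid computes its HOMFLY-PT homology, and that a deformation of this complex computes its $sl_{n}$ homology \cite{Dowlin1}. For knots, the theories are connected by spectral sequences \cite{Dowlin2, BPRW}.

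Both theories give concordance homomorphisms that bound the smooth 4-genus $g_{4}$ from below \cite{OS, Rasmussen, Lobb, Wu}, and here the resemblance ends. The invariant $\tau$ from knot Floer homology differs from the $sl_{2}$ bound \cite{HO}, and for $n \ge 3$ the $sl_{n}$ bound need not even be an integer: Lewark found that the $sl_{3}$ bound of the pretzel knot $P(5,-3,2)$ is $1/2$ \cite{Lewark}. This paper asks whether such fractions measure anything geometric.

The 4-genus is an integer, so a fractional bound can only be sharp asymptotically. Write $nK$ for the connected sum of $n$ copies of $K$. Livingston \cite{Livingston} defined the \emph{stable 4-genus}
\[ \gst(K) = \lim_{n \to \infty} \frac{g_{4}(nK)}{n}. \]
He used Casson-Gordon invariants to place the stable 4-genus of certain knots strictly between $0$ and $1$, and Iltgen gave further examples \cite{Iltgen}. These are estimates. As far as we know, every value of $\gst$ that has been determined exactly is an integer.

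Feller, Lewark, and Lobb related this problem to the homomorphisms above. A \emph{slice-torus invariant} is a real-valued concordance homomorphism that is at most $g_{4}$, with equality on positive torus knots. They proved that the largest value of a slice-torus invariant on $K$ is
\[ \ell(K) = \lim_{p \to \infty} \big( \gst(T_{p,p+1} \# K) - \gst(T_{p,p+1}) \big), \]
and they asked the following.

\begin{ques}[\cite{FLL}] \label{FLLquestion}
For a fixed knot $K$, does the sequence $\gst(T_{p,p+1} \# K)$ have only finitely many non-integer terms?
\end{ques}

A positive answer would mean that a fractional value of a slice-torus invariant is never optimal, because some other slice-torus invariant would round it up. We show instead that fractions with any denominator can be sharp.

\begin{thm} \label{main}
For every $q \ge 2$ there is a knot $K_{q}$ such that
\[ g_{4}(nK_{q}) = n(q+1) - \Big\lfloor \frac{n}{q} \Big\rfloor \qquad \text{for all } n \ge 0. \]
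In particular, $\gst(K_{q}) = q+1-1/q$. This value is attained by a slice-torus invariant $\nu_{q}$ coming from $sl_{3}$ homology.
\end{thm}

So the 4-genus is additive on the first $q-1$ multiples of $K_{q}$, and exactly one handle is saved for every $q$ summands. The knots are explicit and are defined in Section \ref{surfaces}.

\begin{cor} \label{allvalues}
Every number in $\frac{1}{q}\Z$ that is at least $q^{2}$ is the stable 4-genus of a knot. Every rational number is congruent modulo $1$ to the stable 4-genus of a topologically slice knot.
\end{cor}

\begin{cor} \label{ellvalues}
The number $\gst(T_{p,p+1} \# K_{q})$ is not an integer for any $p$, so Question \ref{FLLquestion} has a negative answer. Moreover, every rational number is equal to $\ell(K)$ for some knot $K$.
\end{cor}

The smallest non-integer value we obtain is $5/2$. Our method does not decide whether $\gst$ can be irrational, or whether it takes arbitrarily small positive values.

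The main ingredient in $K_{q}$ is a knot $J$ made by stacking $q$ copies of a tangle taken from a pretzel knot $P$. There are two ways to simplify $J$ by a cobordism. One can cut it into $q$ copies of $P$, or one can modify a single twist region. For $qK_{q}$ we use the first method once and the second method $q-1$ times.

To see that the resulting surface is minimal, we need an invariant for which both methods are optimal. The invariant $\nu_{q}$ is the slice-Bennequin bound plus a non-negative correction term. We prove that this term is at most $1/q$ for $P$ and at least $1$ for $J$. The second estimate is the heart of the paper. It comes from $q$ chain maps over $\Q[h]/(h^{q})$, one for each copy of the tangle, each of which vanishes modulo $h$ on homology in degree zero.

Section \ref{homology} reviews $sl_{3}$ homology and defines $\nu_{q}$. Section \ref{surfaces} constructs the knots and the surfaces, and Section \ref{estimates} proves the two estimates.

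\section{The $sl_{3}$ Homology of Tangles} \label{homology}

\subsection{Webs and Foams}

We use Khovanov's foam model for $sl_{3}$ homology \cite{Khovanov}, in the equivariant form of Mackaay and Vaz \cite{MV}. The facts (W1)--(W4) and (C1)--(C3) below are standard parts of these constructions. We specialize the ground ring and the potential to
\[ R = \Q[a,b], \qquad f(x) = x^{3}-ax^{2}+bx, \qquad \deg x=\deg a = 2, \quad \deg b = 4. \]

A \emph{web} is an oriented trivalent planar graph in which every vertex is a source or a sink. It may have boundary points and vertexless circles. Webs with a fixed boundary are the objects of a graded $R$-linear additive category, whose morphisms are dotted foams modulo local relations. A dot on an edge is an endomorphism of degree 2.

We write $ww'$ for $w$ placed above $w'$, and $\one$ for a collection of upward vertical strands. The singular resolution of a crossing between strands $i$ and $i+1$ is the web $B_{i}$, in which these two strands enter a sink and leave a source, and a middle edge joins the two vertices. There are zip and unzip foams $\one \to B_{i}$ and $B_{i} \to \one$. Let $Y$ be a single source with three upward legs, and let $\Theta$ be the three-strand web consisting of a sink with a copy of $Y$ above it. Put
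\[ A = R[x]/(f), \qquad E = R[x_{1},x_{2},x_{3}]/(e_{1}-a,\ e_{2}-b,\ e_{3}), \]
where the $e_{j}$ are the elementary symmetric polynomials. We leave grading shifts out of the notation.

\begin{itemize}
\item[(W1)] Every dot satisfies $f(x)=0$, and the three dots at a vertex satisfy the relations of $E$. Surfaces act on vertexless webs through the Frobenius algebra $A$, whose counit sends $1,x,x^{2}$ to $0,0,-1$.

\item[(W2)] A web with the same boundary as an arc is a direct sum of copies of the arc, which has endomorphism ring $A$. A web with the same boundary as $Y$ is a direct sum of copies of $Y$, and $\End(Y)=E$.

\item[(W3)] Let $E^{(i)} \subset E$ be the $R$-subalgebra generated by the variable other than $x_{i},x_{i+1}$. Then $\Hom(Y,B_{i}Y) \cong E \otimes_{E^{(i)}} E$. Up to sign, unzip induces multiplication and zip induces $1 \mapsto x_{i} \otimes 1 - 1 \otimes x_{i+1}$.

\item[(W4)] Let $\Tr(w)$ be obtained by closing the rightmost strand of $w$ to the right. Bending foams gives an isomorphism $\Hom(\one,\Tr w) \cong \Hom(\one,w)$. It is induced by the natural saddle map
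\[ \eta_{w} \colon \Tr(w)\, \sqcup \uparrow \ \longrightarrow\ w, \]
which joins the closing arc to a new strand on its right. Bending also gives $\Hom(Y,wY) \cong \Hom(w^{*}Y,Y)$, where $w^{*}$ is the reflected web.
\end{itemize}

\subsection{The Cube of Resolutions}

We use the same symbol for a tangle diagram and its complex of webs. For the braid generators these complexes are
\[ \sigma_{i} = \big( B_{i} \xrightarrow{\text{ unzip }} \one \big), \qquad \sigma_{i}^{-1} = \big( \one \xrightarrow{\text{ zip }} B_{i} \big). \]
The differential raises the homological degree, and $\one$ lies in homological degree $0$. The internal grading of the term $\one$ in $\sigma_{i}^{\pm 1}$ is shifted by $\pm 2$. (Some references use the mirror convention.) Inclusion of and projection onto this term are chain maps
\[ z_{i} \colon \one \to \sigma_{i}, \qquad p_{i} \colon \sigma_{i}^{-1} \to \one. \]
On two strands we drop the subscripts.

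\begin{itemize}
\item[(C1)] Reidemeister moves induce local homotopy equivalences of degree $0$. For the first move, the equivalence $\one \to \Tr(\sigma_{2})$ is the birth of a circle in the oriented resolution. It corresponds to $z_{2}$ under (W4). Births and deaths have degree $-2$, and saddles have degree $2$.

\item[(C2)] Dots on the same component of a tangle are homotopic.

\item[(C3)] The complex of $\Delta = \sigma_{1}\sigma_{2}\sigma_{1}$ is homotopy equivalent to a complex in homological degrees $-3,\dots,0$ whose term in degree $-3$ is $\Theta$.
\end{itemize}

Statement (C3) is the usual first step in proving invariance under the third Reidemeister move. The square relation gives $B_{1}B_{2}B_{1} \cong B_{1} \oplus \Theta$, and the first summand cancels against a summand of $B_{1}B_{1}$.

\subsection{The Homomorphisms $\nu_{q}$}

We now measure the divisibility of Gornik's class \cite{Gornik} after a change of ground ring. This method is not new. Lewark and Lobb extracted concordance invariants from general $sl_{n}$ potentials \cite{LL1, LL2}, Kronheimer and Mrowka used valuations in instanton homology \cite{KM}, and Sano and Sato used divisibility in Khovanov homology \cite{SS}. Our specialization does not preserve the grading in general, so we include the proofs.

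Let $D$ be a diagram of a $(1,1)$-tangle. We view knots as such tangles, with connected sum given by concatenation. The \emph{reduced complex} is
\[ \Cbar(D) = \Hom(\uparrow, D)/(x), \]
where $x$ is the dot on the arc $\uparrow$. By (W2), it is a bounded complex of finitely generated free $R$-modules, and $\Cbar(DD') = \Cbar(D) \otimes_{R} \Cbar(D')$.

Let $w(D)$ be the writhe and $r(D)$ the number of closed circles in the oriented resolution. Set
\[ \kappa(D) = \frac{w(D)-r(D)}{2}. \]
The oriented resolution contributes $A^{\otimes r(D)}$ to $\Cbar(D)$, and its unit lies in degree $4\kappa(D)$. Define $\ev \colon \Cbar(D) \to R$ by setting all dots equal to zero on this summand, and by zero on all other summands. It has degree $-4\kappa(D)$.

\begin{lem} \label{evlemma}
The map $\ev$ is a chain map. If $D$ is a knot diagram, it becomes a homotopy equivalence after inverting $b$.
\end{lem}

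\begin{proof}
Invert $b$. The element $\pi(x) = (x^{2}-ax+b)/b$ of $A[b^{-1}]$ is an idempotent with $x\pi(x)=0$ and $\pi(0)=1$. Let $\pi_{D}$ be the product of these idempotents over the edges of $D$. It is a chain map.

At a vertex we have $b = x_{1}x_{2}+x_{3}(x_{1}+x_{2})$, so $\pi(x_{1})\pi(x_{2})=0$. Hence $\pi_{D}$ vanishes on every resolution except the oriented one. There its image has rank one and is mapped isomorphically to $R[b^{-1}]$ by $\ev$. Since $\ev = \ev \circ \pi_{D}$, we see that $\ev$ is a chain map. This remains true over $R$, because $R$ is a domain.

For a knot, (C2) shows that all dots are null-homotopic on $\Cbar(D)$. So $\pi_{D}$ is homotopic to the identity.
\end{proof}

\begin{lem} \label{coblemma}
Let $\Psi \colon \Cbar(D_{0}) \to \Cbar(D_{1})$ be induced by a movie of a connected genus $g$ cobordism between knots. After inverting $b$, there is a homotopy
\[ \ev \circ \Psi \simeq c\, b^{k} \ev, \qquad \text{where } c \in \Q^{\times} \text{ and } k = g+\kappa(D_{0})-\kappa(D_{1}). \]
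\end{lem}

\begin{proof}
By (C2) and locality, a factor $\pi(x)$ can be moved along the surface without changing the homotopy class of the map. The surface is connected and $\pi(x)=1$ at the endpoint of the arc. We may therefore insert $\pi_{D}$ at every frame $D$ of the movie.

Each elementary move now acts between free modules of rank one, and it acts by a unit. A Reidemeister move does so because it is an equivalence that commutes with the idempotents up to homotopy. By (W1), a birth, merge, split, or death acts by $\pm 1$, $\pm 1$, $\pm b$, or $\pm b^{-1}$, respectively. The units of $R[b^{-1}]$ are the elements $cb^{k}$. Finally, $\Psi$ has degree $4g$, and comparing degrees determines $k$.
\end{proof}

Fix $q \ge 2$. Let $\cO = \Q[[h]]$, made into an $R$-algebra by
\[ a \mapsto h, \qquad b \mapsto h^{q}. \]
For a knot diagram $D$, Lemma \ref{evlemma} shows that the image of $\ev \colon H^{0}(\Cbar(D) \otimes_{R} \cO) \to \cO$ is a non-zero ideal. Write it as $h^{d(D)}\cO$, and define
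\[ \nu_{q}(D) = \kappa(D)+\frac{d(D)}{q}. \]

\begin{thm} \label{slicetorus}
The number $\nu_{q}(D)$ depends only on the knot, and $\nu_{q}$ is a slice-torus invariant. In particular, $\nu_{q}(K) \le \gst(K)$.
\end{thm}

\begin{proof}
In the situation of Lemma \ref{coblemma}, apply $\Psi$ to a class with evaluation $h^{d(D_{0})}$. This gives $d(D_{1}) \le d(D_{0})+qk$, that is,
\[ \nu_{q}(D_{1}) \le \nu_{q}(D_{0})+g. \]
So $\nu_{q}$ is a concordance invariant. It vanishes on the unknot, and hence $|\nu_{q}| \le g_{4}$.

By Lemma \ref{evlemma}, the kernel of $\ev$ on homology is the torsion submodule. The K\"unneth theorem over $\cO$ then gives $d(DD') = d(D)+d(D')$. Since $\kappa$ is also additive, $\nu_{q}$ is a homomorphism.

If all crossings of $D$ are positive, the unit of the oriented resolution is a cycle, so $d(D)=0$. For the standard diagram of a positive torus knot, $\kappa(D)$ is the genus.
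\end{proof}

\section{A Stacking Construction for Surfaces} \label{surfaces}

\subsection{The Knots}

From now on $q \ge 2$ is fixed, and
\[ L = 6q+1. \]
We write connected sums additively, and $-K$ is the concordance inverse of $K$. A \emph{two-strand tangle} has two incoming ends at the bottom and two outgoing ends at the top. The one we need is
\[ G = \Tr(\sigma_{2}\sigma_{1}^{-L}\sigma_{2}). \]
Since $L$ is odd, $G$ has no closed components and joins each lower endpoint to the endpoint above it. For odd $m$ we therefore have knots
\[ P_{m} = \Tr(G\sigma^{m}), \qquad J_{m} = \Tr\big( (G\sigma^{m+1})^{q-1}G\sigma^{m} \big). \]
The knot $P_{m}$ is the closure of the 3-braid $\sigma_{2}\sigma_{1}^{-L}\sigma_{2}\sigma_{1}^{m}$, which is a pretzel knot. Put
\[ P = P_{3}, \qquad J = J_{3}, \qquad V = T_{2,\,L-4}, \qquad W = T_{2,\,q(L-3)+1}, \]
and define
\[ K_{q} = J+W-P-V. \]
The torus knots $V$ and $W$ have genus $3q-2$ and $3q^{2}-q$, respectively.

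\begin{ex}
For $q=2$ we have $L=13$ and
\[ K_{2} = \Tr(G\sigma^{4}G\sigma^{3})+T_{2,21}-\Tr(G\sigma^{3})-T_{2,9}. \]
Theorem \ref{main} says that its multiples have 4-genus $3, 5, 8, 10, 13, 15, \dots$.
\end{ex}

\subsection{The Upper Bound}

All of our cobordisms come from one move.

\begin{lem} \label{stack}
Let $S$ and $S'$ be two-strand tangles such that $\Tr(S)$, $\Tr(S')$, and $\Tr(S\sigma^{\pm 1}S')$ are knots. Then there is a genus one cobordism from $\Tr(S)+\Tr(S')$ to $\Tr(S\sigma^{\pm 1}S')$.
\end{lem}

\begin{proof}
Place $\Tr(S)$ above $\Tr(S')$. An oriented band between the two closing arcs produces $\Tr(SS')$. A second band inserts the crossing.
\end{proof}

\begin{lem} \label{fourbounds}
The following inequalities hold:
\begin{align}
g_{4}(J-qP) &\le q-1, \label{b1} \\
g_{4}(J+W) &\le q, \label{b2} \\
g_{4}(W-qV) &\le q, \label{b3} \\
g_{4}(P+V) &\le 1. \label{b4}
\end{align}
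\end{lem}

\begin{proof}
Applying Lemma \ref{stack} $q-1$ times gives $g_{4}(J_{m}-qP_{m}) \le q-1$ for every odd $m$. The case $m=3$ is (\ref{b1}).

For odd $k$, the braid $\sigma_{2} \cdot \sigma_{1}^{k}\sigma_{2}\sigma_{1}^{-k}$ is a product of two conjugates of $\sigma_{2}$. Its closure is a knot bounding a ribbon surface with three discs and two bands, so it is slice. Taking $k=-L$ shows that $P_{L}$ is slice, and therefore $g_{4}(J_{L}) \le q-1$.

The full twist $\sigma^{2}$ commutes with every two-strand tangle, as one sees by rotating the tangle about the vertical axis. Hence $J_{m} = \Tr(G^{q}\sigma^{q(m+1)-1})$, and in particular
\[ J = \Tr\big( G^{q}\sigma^{q(L+1)-1} \cdot \sigma \cdot \sigma^{-q(L-3)-1} \big). \]
Lemma \ref{stack} gives a genus one cobordism from $J_{L}-W$ to $J$. This proves (\ref{b2}).

Stacking $q$ copies of $\sigma^{L-4}$, with a positive crossing between consecutive copies, gives a genus $q-1$ cobordism from $qV$ to $T_{2,\,q(L-3)-1}$. Two more bands lead to $W$. This proves (\ref{b3}).

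Finally, let $S = \Tr(\sigma_{2}\sigma_{1}^{3}\sigma_{2})\,\sigma^{-3}$. Then $\Tr(S)$ is slice, by the case $k=3$ above, and $P = \Tr(S \cdot \sigma^{-1} \cdot \sigma^{-(L-4)})$. Now Lemma \ref{stack} proves (\ref{b4}).
\end{proof}

\begin{cor} \label{upper}
For all $n \ge 0$, we have $g_{4}(nK_{q}) \le n(q+1)-\lfloor n/q \rfloor$.
\end{cor}

\begin{proof}
By (\ref{b2}) and (\ref{b4}), $g_{4}(K_{q}) \le q+1$. The $q$th multiple can be grouped differently:
\[ qK_{q} = (J-qP)+(q-1)(J+W)+(W-qV). \]
So $g_{4}(qK_{q}) \le (q-1)+(q-1)q+q = q(q+1)-1$. For general $n$, divide $n$ by $q$ with remainder and use subadditivity of $g_{4}$.
\end{proof}

\section{The Invariant $\nu_{q}$ of the Stacked Knots} \label{estimates}

\subsection{A Cycle for the Pretzel Knot}

In this subsection we work over $R$, in the homotopy category of complexes of three-strand webs. Our goal is a cycle for $P$ whose evaluation is $-a$.

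Besides $z_{1}^{2} = z_{1} \otimes z_{1}$, there is a second map from $\one$ to a shift of $\sigma_{1}^{2}$. These two maps are the eigenmaps of the full twist, familiar from the work of Hogancamp and Elias \cite{Hogancamp, EH}.

\begin{lem} \label{ylemma}
There is a homogeneous map $y \colon \one \to \sigma_{1}^{2}[-2]$ with the following property. If $Z$ is a bounded complex whose terms are sums of webs of the form $B_{1}w$, then $y \otimes \id_{Z}$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Let $x_{1}$ and $x_{1}'$ be the dots on the upper left and lower left edges of $B_{1}$. Consider the complex
\[ \Pi = \big( \one \xrightarrow{\text{ zip }} B_{1} \xrightarrow{\ x_{1}-x_{1}'\ } B_{1} \xrightarrow{\text{ unzip }} \one \big). \]
Its middle arrow defines a chain map $\sigma_{1}^{-1} \to \sigma_{1}[-2]$ whose cone is a shift of $\Pi$. Let $y$ be obtained from this map by multiplying on the left by $\sigma_{1}$.

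By (W3), $\Hom(Y,\Pi Y)$ is, up to signs, the sequence
\[ 0 \to E \xrightarrow{\ x_{1}'-x_{2}\ } \widetilde{E} \xrightarrow{\ x_{1}'-x_{1}\ } \widetilde{E} \xrightarrow{\ x_{1}' \mapsto x_{1}\ } E \to 0, \qquad \widetilde{E} = \frac{E[x_{1}']}{(x_{1}'-x_{1})(x_{1}'-x_{2})}. \]
This is an exact sequence of free $E$-modules, so $\Pi Y$ is contractible by (W2). The upper vertex of $B_{1}$ is a copy of $Y$, so $\Pi B_{1}w$ is contractible for every $w$. Since $Z$ is bounded, $\sigma_{1}\Pi Z$ is contractible, and this is a shift of the cone of $y \otimes \id_{Z}$.
\end{proof}

Call a homogeneous map from $\one$ to a shifted braid complex a \emph{section}. We write tensor products of sections by juxtaposition. Write $\xi \sim \xi'$ if some homotopy equivalence of the targets carries $\xi$ to $\xi'$. This relation is compatible with products.

\begin{lem} \label{commute}
Let $\omega$ be a section of a braid $\beta$.
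\begin{enumerate}
\item For every braid $\gamma$ there is a section $\omega'$ of $\gamma^{-1}\beta\gamma$, of the same degrees as $\omega$, such that $\omega\xi \sim \xi\omega'$ for all sections $\xi$ of $\gamma$.
\item We have $y\,\omega\, z_{1}^{2} \sim z_{1}^{2}\,\omega\, y$.
\end{enumerate}
\end{lem}

\begin{proof}
Left multiplication by $\gamma$ is an equivalence of categories. So the map $\omega \otimes \id_{\gamma}$ from $\gamma$ to a shift of $\beta\gamma \simeq \gamma(\gamma^{-1}\beta\gamma)$ has the form $\id_{\gamma} \otimes \omega'$. Precomposing with $\xi$ proves (1).

Apply (1) with $\gamma = \sigma_{1}^{2}$ to the section $z_{1}^{2}$. The space of homotopy classes of maps $\one \to \sigma_{1}^{2}$ is a quotient of $\End(\one)$, so in the degree of $z_{1}^{2}$ it is spanned over $\Q$ by $z_{1}^{2}$. Since $\omega \mapsto \omega'$ is injective, $(z_{1}^{2})'$ is a non-zero multiple of $z_{1}^{2}$. Hence $z_{1}^{2}y \sim yz_{1}^{2}$. For a general section $\omega$, we now have
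\[ y\,\omega\, z_{1}^{2} \sim yz_{1}^{2}\omega' \sim z_{1}^{2}y\,\omega' \sim z_{1}^{2}\,\omega\, y. \qedhere \]
\end{proof}

Let $\varphi = x_{1}+x_{2}+x_{3}-a$. By (W1), the sum of the two dots above $B_{i}$ equals the sum of the two dots below it. Thus $\varphi$ acts in the same way at every height of a resolution of a 3-braid. Also by (W1), it acts by zero on $\Theta$.

\begin{lem} \label{nilpotent}
Let $\omega = z_{2}z_{1}^{3}z_{2}z_{1}^{2}$, a section of $\beta = \sigma_{2}\sigma_{1}^{3}\sigma_{2}\sigma_{1}^{2}$. Then $\varphi \cdot y^{3}\omega$ is null-homotopic.
\end{lem}

\begin{proof}
We use part (2) of Lemma \ref{commute} twice, and then part (1) with $\gamma = \sigma_{2}\sigma_{1}$:
\[ y^{3}\omega = y\,y\,y\,(z_{2}z_{1})\,z_{1}^{2}\,z_{2}\,z_{1}^{2} \ \sim\ z_{1}^{4}\,y\,(z_{2}z_{1})\,y\,z_{2}\,y \ \sim\ z_{1}^{4}\,(z_{2}z_{1}) \cdot y'\,y\,z_{2}\,y. \]
Here $y'$ is a map $\one \to \sigma_{2}^{2}[-2]$. Since $\sigma_{2}^{2}\sigma_{1}^{2}\sigma_{2}\sigma_{1}^{2} = \sigma_{2}\Delta^{2}$, the last four factors form a map
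\[ \one \longrightarrow \sigma_{2}\Delta\Delta[-6]. \]
Represent both copies of $\Delta$ as in (C3). The complex $\sigma_{2}$ lies in degrees $-1$ and $0$, so every summand of $\sigma_{2}\Delta\Delta$ in degree $-6$ involves the term $\Theta$ of one of the two copies. Therefore $\varphi$ annihilates this map.
\end{proof}

\begin{thm} \label{pretzel}
The pretzel knot $P$ satisfies $\nu_{q}(P) \le 1-3q+1/q$.
\end{thm}

\begin{proof}
Put $k=L+2$. The knot $P$ is the closure of $\sigma_{1}^{-k}\beta$, and this diagram has $\kappa = (3-L)/2 = 1-3q$.

Let $Z$ be the kernel of the projection $p_{1}^{k} \colon \sigma_{1}^{-k} \to \one$. Its terms are sums of positive powers of $B_{1}$, and there is an exact triangle
\[ \sigma_{1}^{-k}\beta \xrightarrow{\ p_{1}^{k} \otimes \id\ } \beta \xrightarrow{\ \delta\ } Z\beta[1]. \]
Let $o = \delta \circ (\varphi\omega)$. By the interchange law and Lemma \ref{nilpotent},
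\[ (y^{3} \otimes \id) \circ o = \pm (\id \otimes \delta) \circ (\varphi \cdot y^{3}\omega) \simeq 0. \]
By Lemma \ref{ylemma}, $y^{3} \otimes \id$ is an equivalence on $Z\beta$, so $o \simeq 0$. Hence $\varphi\omega$ lifts up to homotopy to a chain map $\zeta \colon \one \to \sigma_{1}^{-k}\beta$.

By (W4), $\zeta$ gives a cycle in the reduced complex of $P$. The projection is the identity on the oriented resolution, so $\ev(\zeta) = \ev(\varphi\omega) = -a$. Over $\cO$ this is $-h$. Thus $d \le 1$ for this diagram.
\end{proof}

\subsection{Tangles as Functors}

We now turn to the lower bound for $J$. From here on we extend scalars from $R$ to $\cO$, keeping the name $E$.

For a three-strand web $w$, let $M(w) = \Hom(Y,wY)$. This is an $E$-bimodule. The left action is by dots on the outer legs, and the right action is by endomorphisms of the copy of $Y$ below $w$. By (W2) and (W4), $M(w)$ is finitely generated and free on each side, and $M(w) \otimes_{E} M(w') \cong M(ww')$. For an $E$-module $N$, write
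\[ wN = M(w) \otimes_{E} N. \]
These functors are exact, and foams induce natural transformations between them. So tangles act on the derived category $D(E)$, and braids act by equivalences.

A two-strand tangle acts after adding a vertical strand on its right. In this case the left and right actions of $x_{3}$ agree. Two-strand tangles therefore also act on the derived category of the quotient ring
\[ C = E/(x_{3}-h,\ h^{q}) \cong \Lambda[x_{1}]/(x_{1}^{2}), \qquad \Lambda = \Q[h]/(h^{q}). \]
We regard $\Lambda$ as the $C$-module $C/(x_{1})$. Its free resolution is $F_{\bullet} = (\cdots \to C \xrightarrow{x_{1}} C \xrightarrow{x_{1}} C)$, and $\Ext^{*}_{C}(\Lambda,\Lambda) = \Lambda[t]$, where $t$ is the class of the extension $0 \to \Lambda \to C \to \Lambda \to 0$.

For a two-strand tangle $S$, define
\[ \Gamma(S) = \Hom_{C}(F_{\bullet}, S\Lambda). \]
This is a complex of finitely generated free $\Lambda$-modules with $H^{0}(\Gamma(S)) = \Hom_{D(C)}(\Lambda,S\Lambda)$. A foam $\one \to w$ induces a map $\Lambda \to w\Lambda$, and $x_{1}$ acts by zero on $\Lambda$. Using (W4), we obtain an $\cO$-linear chain map
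\[ \rho \colon \Cbar(\Tr S) \otimes_{R} \cO = \Hom(\one,S)/(x_{1}) \longrightarrow \Gamma(S), \]
which is natural in the complex $S$.

\begin{lem} \label{twostrand}
For $n \ge 1$, the $\cO$-module $H^{0}(\Cbar(\Tr \sigma^{n}) \otimes_{R} \cO)$ is generated by $z^{n}$, and the annihilator of $\rho(z^{n})$ in $H^{0}(\Gamma(\sigma^{n}))$ is $h^{q}\cO$.
\end{lem}

\begin{proof}
The chain group in degree $0$ is $\cO[x_{2}]/(f)$. The composite of zip and unzip is $\pm(x_{1}-x_{2})$, so all multiples of $x_{2}$ are boundaries. This proves the first claim.

By (W3), $\sigma\Lambda$ is the complex $C \to \Lambda$ given by the quotient map. Thus $\sigma\Lambda \cong \Lambda[1]$ in $D(C)$, and $z \colon \Lambda \to \sigma\Lambda$ corresponds to $\pm t$. Since $\sigma$ acts by a $\Lambda$-linear equivalence, each map $\sigma^{j}(z) \colon \sigma^{j}\Lambda \to \sigma^{j+1}\Lambda$ is also a unit multiple of $t$. Their composite $\rho(z^{n})$ is a unit multiple of $t^{n}$.
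\end{proof}

\subsection{A Vanishing Lemma}

We will compare $G$ with the tangle
\[ G_{+} = \Tr(\sigma_{2}\sigma_{1}\sigma_{2}) \simeq \Tr(\sigma_{1}\sigma_{2}\sigma_{1}) \simeq \sigma^{2}. \]
The composite $z_{1} \circ p_{1}^{L} \colon \sigma_{1}^{-L} \to \one \to \sigma_{1}$ induces a chain map $\psi \colon G \to G_{+}$. It is the identity on the oriented resolution and sends no other resolution there. So in any knot diagram it preserves $\ev$.

In this subsection we set $h=0$. The rings $E$ and $C$ become
\[ E_{0} = \Q[x_{1},x_{3}]/(x_{1}^{2}+x_{1}x_{3}+x_{3}^{2},\ x_{3}^{3}), \qquad C_{0} = E_{0}/(x_{3}) = \Q[x_{1}]/(x_{1}^{2}), \]
and $\Lambda$ becomes the trivial module $\Q$. By (W3), $B_{i}\Q$ is two-dimensional and unzip maps it onto $\Q$. Hence $\sigma_{i}\Q \cong \Q[1]$ in $D(E_{0})$, now for \emph{both} values of $i$. It follows that
\begin{equation} \label{writhe}
\gamma\Q \cong \Q[w(\gamma)] \quad \text{in } D(E_{0}) \text{ for every 3-braid } \gamma.
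\end{equation}

\begin{lem} \label{injective}
Let $N$ be a bounded complex of $C_{0}$-modules, and let $g \colon \Q \to N$ be a morphism in $D(C_{0})$. If $z_{2} \circ g \colon \Q \to \sigma_{2}N$ is zero in $D(E_{0})$, then $g=0$.
\end{lem}

\begin{proof}
By naturality, $\sigma_{2}(g) \circ z_{2} = z_{2} \circ g = 0$. We apply $\sigma_{2}^{-1}$ to this equation. The map $\sigma_{2}^{-1} \otimes z_{2} \colon \sigma_{2}^{-1} \to \one$ spans the homotopy classes of its degree, because $z_{2}$ does. So $p_{2}$ is a multiple of it, and the composite
\[ \sigma_{2}^{-1}\Q \xrightarrow{\ p_{2}\ } \Q \xrightarrow{\ g\ } N \]
is zero in $D(E_{0})$.

Let $\Phi = C_{0} \otimes^{\mathbf{L}}_{E_{0}} (-)$ be the left adjoint of restriction. By adjunction, $g \circ \lambda = 0$ in $D(C_{0})$, where $\lambda$ is the composite of $\Phi(p_{2})$ with the counit:
\[ \lambda \colon \Phi(\sigma_{2}^{-1}\Q) \longrightarrow \Phi(\Q) \longrightarrow \Q. \]
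It suffices to show that $\lambda$ has a right inverse.

First, $\lambda$ is surjective on $H^{0}$. Indeed, the triangle $\sigma_{2}^{-1}\Q \to \Q \to B_{2}\Q$ gives an exact sequence
\[ H^{0}\Phi(\sigma_{2}^{-1}\Q) \longrightarrow \Q \longrightarrow B_{2}\Q / x_{3}B_{2}\Q. \]
By (W3), $B_{2}\Q = E_{0}/(x_{1})$, and zip sends $1$ to $\pm x_{2} = \mp x_{3}$. So the second arrow is zero.

Second, the source of $\lambda$ is a direct sum of shifts of $\Q$. By (\ref{writhe}), it is enough to check this for $\Phi(\Q)$. Since $E_{0}$ is a complete intersection, Tate's construction \cite{Tate} gives a free resolution of $\Q$ over $E_{0}$. It is the free graded-commutative $E_{0}$-algebra on generators $\epsilon_{1},\epsilon_{3}$ of degree $-1$ and $u,v$ of degree $-2$, with
\[ \partial\epsilon_{1} = x_{1}, \qquad \partial\epsilon_{3} = x_{3}, \qquad \partial u = (x_{1}+x_{3})\epsilon_{1}+x_{3}\epsilon_{3}, \qquad \partial v = x_{3}^{2}\epsilon_{3}. \]
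After setting $x_{3}=0$, the generators $\epsilon_{1}$ and $u$ form the standard resolution of $\Q$ over $C_{0}$, while $\partial\epsilon_{3} = \partial v = 0$. Hence $\Phi(\Q) \cong \bigoplus_{j \ge 0} \Q[j]$ in $D(C_{0})$.

So the source of $\lambda$ has a summand $\Q$ in degree $0$, and $\lambda$ is an isomorphism on this summand.
\end{proof}

\begin{lem} \label{vanishing}
Let $N$ be a bounded complex of $C_{0}$-modules lying in homological degrees greater than $2-L$. Then the map
\[ \psi_{*} \colon \Hom_{D(C_{0})}(\Q,GN) \longrightarrow \Hom_{D(C_{0})}(\Q,G_{+}N) \]
is zero.
\end{lem}

\begin{proof}
Let $\gamma = \sigma_{2}\sigma_{1}^{-L}\sigma_{2}$ and $\gamma_{+} = \sigma_{2}\sigma_{1}\sigma_{2}$. Restricting to $E_{0}$ and composing with the saddle map $\eta$ gives a commutative square
\[
\begin{tikzcd}[column sep=large]
\Hom_{D(C_{0})}(\Q,GN) \arrow[r,"\psi_{*}"] \arrow[d] & \Hom_{D(C_{0})}(\Q,G_{+}N) \arrow[d] \\
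\Hom_{D(E_{0})}(\Q,\gamma N) \arrow[r] & \Hom_{D(E_{0})}(\Q,\gamma_{+}N).
\end{tikzcd}
\]
By (\ref{writhe}), the lower left group is
\[ \Hom_{D(E_{0})}(\gamma^{-1}\Q,N) \cong \Hom_{D(E_{0})}(\Q,N[2-L]), \]
which vanishes by the assumption on $N$. It remains to show that the right vertical map is injective.

By naturality of $\eta$, we may replace $\gamma_{+}$ with the equivalent complex $\sigma_{1}\sigma_{2}\sigma_{1}$. Its partial closure is $\sigma\Tr(\sigma_{2})\sigma$. By (C1), this is equivalent to $\sigma^{2}$, and the saddle map becomes
\[ \id \otimes z_{2} \otimes \id \colon \sigma_{1}\sigma_{1} \longrightarrow \sigma_{1}\sigma_{2}\sigma_{1}. \]
The functor $\sigma_{1}$ is an equivalence of both derived categories. It commutes with restriction and sends $\Q$ to $\Q[1]$. After cancelling the outer copy of $\sigma_{1}$, injectivity is Lemma \ref{injective} for the complex $\sigma_{1}N[1]$.
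\end{proof}

\subsection{The Lower Bound for $J$}

\begin{thm} \label{stacked}
The knot $J$ satisfies $\nu_{q}(J) \ge 2q-3q^{2}$.
\end{thm}

\begin{proof}
Let $S_{0} = (G\sigma^{4})^{q-1}G\sigma^{3}$, so that $\Tr(S_{0})$ is a diagram of $J$. It has writhe $q(2-L)+4q-1$ and $r=q+1$, so
\[ \kappa(\Tr S_{0}) = 2q-3q^{2}-1. \]
We must show that every class $\zeta \in H^{0}(\Cbar(\Tr S_{0}) \otimes_{R} \cO)$ has evaluation divisible by $h^{q}$.

Let $S_{j}$ be obtained from $S_{0}$ by replacing the first $j$ copies of $G$ with $G_{+}$. Applying $\psi$ to one copy at a time gives chain maps
\begin{equation} \label{chain}
\Gamma(S_{0}) \longrightarrow \Gamma(S_{1}) \longrightarrow \cdots \longrightarrow \Gamma(S_{q}).
\end{equation}

\emph{Step 1: After reduction modulo $h$, each map in (\ref{chain}) is zero on $H^{0}$.} For $0 \le j < q$, write $S_{j} = (G_{+}\sigma^{4})^{j}\,G\,U_{j}$. The first factor is equivalent to $\sigma^{6j}$, so
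\[ H^{0}(\Gamma(S_{j})/h) = \Hom_{D(C_{0})}(\Q,S_{j}\Q) \cong \Hom_{D(C_{0})}(\Q,GN), \qquad N = U_{j}\Q[6j]. \]
The same identification holds for $S_{j+1}$, with $G_{+}$ in place of $G$, and the map between the two groups is $\psi_{*}$. The diagram $U_{j}$ has $6(q-j)-3$ positive crossings. Hence $N$ lies in degrees at least $3-6q$, which is greater than $2-L = 1-6q$. Lemma \ref{vanishing} applies.

\emph{Step 2: The composite of the maps in (\ref{chain}) is zero on $H^{0}$.} The ring $\Lambda$ is local with maximal ideal $(h)$. By Gaussian elimination, we can replace each $\Gamma(S_{j})$ with a homotopy equivalent complex of free $\Lambda$-modules in which the differentials entering and leaving degree $0$ are divisible by $h$. For such a complex, the chain group in degree $0$ reduces modulo $h$ to $H^{0}(\Gamma(S_{j})/h)$. By Step 1, the degree $0$ component of each of the $q$ maps is now a matrix divisible by $h$. The product of these matrices is divisible by $h^{q}$, which is zero in $\Lambda$.

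\emph{Step 3: Evaluation.} Reidemeister moves take $S_{q}$ to $\sigma^{n}$, where $n=6q-1$. Let $\zeta'$ be the image of $\zeta$ under the maps $\psi$ followed by these moves. The maps $\psi$ preserve $\ev$. The knot diagrams $\Tr(S_{q})$ and $\Tr(\sigma^{n})$ both have $\kappa = 3q-1$, so Lemma \ref{coblemma} gives $\ev(\zeta') = c\ev(\zeta)$ for some $c \in \Q^{\times}$.

By Lemma \ref{twostrand}, $\zeta' = \ev(\zeta')\,z^{n}$. By Step 2 and the naturality of $\rho$,
\[ \ev(\zeta')\,\rho(z^{n}) = \rho(\zeta') = 0. \]
The second part of Lemma \ref{twostrand} shows that $h^{q}$ divides $\ev(\zeta')$, and hence $\ev(\zeta)$.
\end{proof}

\begin{rem}
Inequality (\ref{b1}) gives $\nu_{q}(J) \le q\nu_{q}(P)+q-1$. This forces equality in both Theorem \ref{pretzel} and Theorem \ref{stacked}.
\end{rem}

\subsection{Proof of the Main Theorem}

We can now match the surfaces of Section \ref{surfaces} with the bound from $\nu_{q}$.

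\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{slicetorus}, \ref{pretzel}, and \ref{stacked},
\begin{align*}
\nu_{q}(K_{q}) &= \nu_{q}(J)+\nu_{q}(W)-\nu_{q}(P)-\nu_{q}(V) \\
&\ge (2q-3q^{2})+(3q^{2}-q)-\Big(1-3q+\frac{1}{q}\Big)-(3q-2) \\
&= q+1-\frac{1}{q}.
\end{align*}
Since $g_{4}(nK_{q})$ is an integer and is at least $n\nu_{q}(K_{q})$, we get
\[ g_{4}(nK_{q}) \ge \Big\lceil n(q+1)-\frac{n}{q} \Big\rceil = n(q+1)-\Big\lfloor \frac{n}{q} \Big\rfloor. \]
Corollary \ref{upper} is the opposite inequality. Dividing by $n$ and passing to the limit gives $\gst(K_{q}) = q+1-1/q$. Since $\nu_{q} \le \gst$, this is also the value of $\nu_{q}(K_{q})$.
\end{proof}

Both corollaries use one observation. Since $\gst$ is subadditive and $\nu_{q}$ is additive, the knots with $\gst = \nu_{q}$ are closed under connected sum, and $\gst$ is additive on them. They include $K_{q}$ and the positive torus knots. They also include all strongly quasipositive knots, since the braid diagram of such a knot has $\kappa$ equal to the genus of its banded Seifert surface, and $\nu_{q} \ge \kappa$.

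\begin{proof}[Proof of Corollary \ref{allvalues}]
Let $s \in \frac{1}{q}\Z$ with $s \ge q^{2}$. Choose $0 \le n < q$ such that $s+n/q$ is an integer. Then $m = s-n(q+1-1/q)$ is a non-negative integer, and $\gst(nK_{q}+mT_{2,3}) = s$.

Borodzik and Feller proved that every knot is topologically concordant to a strongly quasipositive knot \cite{BF}. Let $K'$ be such a knot for $-K_{q}$. Then $n(K_{q}+K')$ is topologically slice, and its stable 4-genus is congruent to $-n/q$ modulo $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ellvalues}]
For all $p$ and all $n \ge 0$, the observation gives
\[ \gst(T_{p,p+1}+nK_{q}) = \frac{p(p-1)}{2}+n\Big(q+1-\frac{1}{q}\Big). \]
For $n=1$ this is never an integer. It also shows that $\ell(nK_{q}) = n(q+1-1/q)$. Adding $mT_{2,3}$ for $m \in \Z$ changes every slice-torus invariant by $m$, so it changes $\ell$ by $m$. As $q$, $n$, and $m$ vary, we obtain every rational number.
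\end{proof}

\end{document}
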